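\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\mbf}{\mathbf}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\renewcommand{\ngeq}{\ngeqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}


\begin{document}

\begin{abstract}
We solve a problem posed by R.~Freese in 1998. Our main result is that a finitely presented lattice is finite as soon as every nonzero join irreducible element has a lower cover, and dually. It follows that finiteness of a finitely presented lattice can be decided by searching for an irreducible element without a cover. It also follows that one first-order sentence separates the finite lattices from the infinite finitely presented ones, so that none of the latter is pseudofinite.
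\end{abstract}

\title[Covers in finitely presented lattices]{Covers in finitely presented lattices: a solution to Freese's finiteness problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The study of free lattices rests largely on the solution of their word problem and on the description of their covers \cite{FN85,FJN}. Both extend to finitely presented lattices, by the work of Dean \cite{Dean} and Freese \cite{Fr89}. Every finite lattice is finitely presented, and it is natural to ask whether covers can tell the finite members of this class from the infinite ones. We consider three questions:
\begin{itemize}
\item If every nonzero join irreducible element of a finitely presented lattice has a lower cover, and dually, must the lattice be finite?
\item Can finiteness be decided by searching for an irreducible element without a cover?
\item Is every pseudofinite finitely presented lattice finite?
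\end{itemize}

We answer all three affirmatively. The first is Problem~1 of \cite{Fr98}, where Freese reports empirical evidence for it and suggests an application to testing finiteness. As far as we know it has remained open.

Some history will show where the difficulty lies. Rolf \cite{Rolf} determined when the lattice freely generated by a set of chains is finite, Wille \cite{Wille} did the same for ordered sets, and Je\v zek and Slav\'\i k \cite{JS} for join-trivial partial lattices. Slav\'\i k \cite{Sl95,Sl96} proved that finiteness is decidable for all finitely presented lattices. Freese's problem asks for something different. A join irreducible element without a lower cover is the join of an infinite increasing chain. Thus we need an infinite chain \emph{whose limit belongs to the lattice}, while Whitman \cite{Wh} showed that already $\mbf F_3$ has chains without a limit.

\medskip
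Our argument has a parallel in the method that Nation and Paolini \cite{NP} developed for the universal theory of free lattices. Following Day \cite{Day92}, they regard a finitely presented lattice as a finite partial lattice $\mbf S$ followed by doublings of intervals. They then study one doubling at a time, through the partition into an ideal and a filter which it induces \cite[Lemma~3.3]{NP}. They follow the finitely many doublings that are visible on $\mbf S$. The partitions we study resemble those of doublings that are invisible on $\mbf S$. We use none of the theorems of \cite{NP}.

Suppose that an infinite finitely presented lattice has all the covers in question. In an ultrapower, each new join irreducible element determines such a partition, which we call a \emph{splitting}. Whitman's condition forces a nondegenerate splitting to be built from just four components (Lemma~\ref{lm:structure}). If some component belongs to the original lattice, we construct a chain with a limit. If this never happens, the four components satisfy identities which turn out to be inconsistent. This gives our main theorem.

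\begin{thm}\label{main}
Let $\mbf L$ be a finitely presented lattice. Then the following are equivalent:
\begin{enumerate}[(1)]
\item $\mbf L$ is finite;
\item every join irreducible element other than $0$ has a lower cover, and every meet irreducible element other than $1$ has an upper cover.
\end{enumerate}
\end{thm}

Combined with the covering algorithm of \cite{Fr89}, this gives a finiteness test independent of Slav\'\i k's.

\begin{cor}\label{cor:alg}
Given a finite lattice presentation, one can effectively find either all the elements of the lattice, or an irreducible element violating \ref{main}(2).
\end{cor}

The theorem also has a model-theoretic consequence. Recall that a structure is \emph{pseudofinite} if it satisfies every sentence true in all finite structures of its language.

\begin{cor}\label{cor:fo}
There is a first-order sentence which holds in all finite lattices and fails in all infinite finitely presented lattices. In particular, no infinite finitely presented lattice, and no infinite finitely generated projective lattice, is pseudofinite.
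\end{cor}

Freese also expected that an infinite finitely presented lattice has a witness of low rank. We do not prove this refinement, as our argument gives no explicit bound.

\begin{prob}
How large can the least rank of an element violating \ref{main}(2) be, in terms of the presentation?
\end{prob}

The paper is organized as follows. Section~2 sets up the splittings and proves the lemmas on which the strategy depends. Section~3 carries out the strategy and proves Theorem~\ref{main}. Section~4 deduces the corollaries.

\subsection{Notation}
Lattices are written in boldface. We put $\dn x=\{y:y\leq x\}$ and $\up x=\{y:y\geq x\}$, and $x\prec y$ means that $y$ covers $x$. From now on $0$ is not counted as join irreducible, nor $1$ as meet irreducible. We write $j_*$ for the lower cover of a join irreducible $j$, and $u^*$ for the upper cover of a meet irreducible $u$. A join $x\vee y$ is \emph{proper} if it differs from $x$ and $y$, and dually. All our hypotheses are self-dual, so each lemma is used together with its dual.

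\section{The strategy for proving finiteness}

This section has four subsections. The first collects what we need about finitely presented lattices, and the second draws the first consequences of \ref{main}(2). The third introduces the ultrapower and its splittings. The fourth proves the Basic Lemma and describes the covers around a splitting.

\subsection{Dean's conditions}
Fix a finitely presented lattice $\mbf L$. Let $P$ be a finite subset containing $0$, $1$, the generators, and the values of all subterms of the defining relations. Then $\mbf L$ is presented by the relations $a\vee b=c$ and $a\wedge b=c$ which hold among elements of $P$. The \emph{rank} $\rk x$ is the least number of operation symbols in a term over $P$ with value $x$. There are finitely many elements of each rank.

The next lemma is due to Dean \cite{Dean}. The proof of (1) by doubling is Day's \cite{Day70,Day92}.

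\begin{lm}\label{lm:dean}
\begin{enumerate}[(1)]
\item If $a=\bigwedge a_i\leq\bigvee b_k=b$, where the meet and join are finite, then some $a_i\leq b$, or $a\leq$ some $b_k$, or $a\leq p\leq b$ for some $p\in P$.
\item Let $Q$ consist of $P$ and the values of all subterms of finitely many terms. If $q\in Q$ and $q\leq x\vee y$, then $q\leq\bigvee(Q\cap\dn x)\vee\bigvee(Q\cap\dn y)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Otherwise double the interval $I=[a,b]$. As $I$ misses $P$, the defining relations hold in $\mbf L[I]$, so the natural map $\mbf L[I]\to\mbf L$ has a homomorphic section. The section fixes the $a_i$ and $b_k$, which lie outside $I$. Hence it sends $a$ to $(a,1)$ and $b$ to $(b,0)$, contradicting $a\leq b$.

(2) Consider the lattice of down-sets of $Q$ closed under those binary joins which lie in $Q$. The map $q\mapsto Q\cap\dn q$ preserves the joins and meets that stay in $Q$, so it extends to a homomorphism $h$ on $\mbf L$. By induction on terms $h(x)\subseteq\dn x$, and so $h(x)=Q\cap\dn x$. Now $q\in h(x)\vee h(y)$ gives the claim.
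\end{proof}

We refer to \ref{lm:dean}(1) as (WS), as in \cite{NP}.

\begin{lm}\label{lm:rank}
\begin{enumerate}[(1)]
\item Let $x\prec y$, and suppose that $\dn y\setminus\dn x$ has a least element $a\notin P\cup\{y\}$. Then $\rk a<\rk y$.
\item Let $j$ be join irreducible with a lower cover, and suppose that $P\cap\up j_*\subseteq\up j$. Then $\up j_*\setminus\up j$ has a greatest element $\kappa(j)$, which is also its only element of least rank.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Apply \ref{lm:dean}(2) to $y=x\vee a$, with $Q$ given by a shortest term for $y$. Some element of $Q\cap\dn a$ is not below $x$. Hence $a\in Q$, and $a$ is the value of a proper subterm.

(2) Let $u$ have least rank in $\up j_*\setminus\up j$. Then $u\notin P$, and $u$ is not a meet of two elements of smaller rank. So $u=u_1\vee u_2$ with $u_1,u_2$ of smaller rank, and neither is above $j_*$. If $x\in\up j_*\setminus\up j$, then $x\wedge j=j_*\leq u_1\vee u_2$. The only alternative left open by (WS) is $x\leq u$.
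\end{proof}

The dual of $\kappa$ is denoted by $\kappa^d$.

\subsection{Covers and labels}
From here to the end of Subsection~\ref{sub:end} we assume that $\mbf L$ satisfies \ref{main}(2).

\begin{lm}\label{lm:clopen}
For each $y\in L$, the set $L\setminus\up y$ is a finite union of principal ideals.
\end{lm}

\begin{proof}
Choose $Q\ni y$ as in \ref{lm:dean}(2), and choose another such set $Q'$ containing $j_*$ for every join irreducible $j\in Q$. Let $x\ngeq y$. Let $I$ be an ideal maximal with $x\in I$ and $y\notin I$, and let $j$ be minimal in $(Q\cap\dn y)\setminus I$.

Every $a<j$ lies in $I$. Otherwise $y\leq a\vee i$ for some $i\in I$, and then $y\leq\bigvee(Q\cap\dn a)\vee i\in I$. Hence $j$ is join irreducible and $(x\vee j_*)\wedge j=j_*$. Let $z$ be the meet of $Q'\cap\up(x\vee j_*)$. By the dual of \ref{lm:dean}(2), $z\wedge j\leq j_*$. Thus $x\leq z$ and $z\ngeq y$, and there are only finitely many possibilities for $z$.
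\end{proof}

Consequently each $y$ has finitely many lower covers, and every $x<y$ lies below one of them.

A \emph{label} of a cover $x\prec y$ is a minimal element of $L\setminus\dn x$ which lies below $y$. A \emph{colabel} is a maximal element of $L\setminus\up y$ which lies above $x$. Both exist by Lemma~\ref{lm:clopen}. A label $c$ is join irreducible, with $c_*\leq x$ and $x\vee c=y$.

The \emph{joinands} of $y$ are the labels of its lower covers. Its \emph{meetands} are the colabels of its upper covers. If $y\ne0$, then $y$ is the join of its joinands, since this join lies below no lower cover of $y$.

\subsection{Deep elements and splittings}
Suppose, toward a contradiction, that $\mbf L$ is infinite. Let $\mbf U$ be its ultrapower by a nonprincipal ultrafilter on $\mathbb N$. Subsets, sequences and the rank function extend to $\mbf U$, and we write $\widetilde A$ for the extension of $A\subseteq L$. All the facts above transfer by \L o\'s's theorem.

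Elements of $L$ are \emph{standard}, and the other elements of $\mbf U$ are \emph{deep}. A set $A\subseteq L$ is infinite if and only if $\widetilde A$ has a deep element, and a definable subset of $\mbf U$ with only standard elements is finite. By Lemma~\ref{lm:clopen}, if $x$ is standard then so are its covers, the minimal elements not below $x$, and the maximal elements not above $x$.

We say that $c$ \emph{separates} $x\prec y$ if $c\in\dn y\setminus\dn x$ or $c\in\up x\setminus\up y$.

\begin{lm}\label{lm:deep}
The following hold in $\mbf U$.
\begin{enumerate}[(1)]
\item A deep element is either join irreducible or meet irreducible, but not both.
\item The map $\kappa$ is a bijection from the deep join irreducibles to the deep meet irreducibles. If $u=\kappa(j)$, then $j=\kappa^d(u)$, $u^*=u\vee j$, and
\[\up j_*=\up j\ \dot\cup\ [j_*,u],\qquad \dn u^*=\dn u\ \dot\cup\ [j,u^*].\]
\item If a cover $x\prec y$ has a deep label or colabel, then it has a unique label $j$ and the unique colabel $u=\kappa(j)$. Moreover $\dn y=\dn x\,\dot\cup\,[j,y]$ and $\up x=\up y\,\dot\cup\,[x,u]$, and no standard element separates $x\prec y$.
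\end{enumerate}
\end{lm}

\begin{proof}
(1) An element outside $P$ is a proper join or a proper meet, as a shortest term shows. By (WS) it is not both.

(2) Let $j$ be deep and join irreducible. A standard $q\geq j_*$ is above $j$, as otherwise $j$ would be minimal not below $q$. So $u=\kappa(j)$ exists by \ref{lm:rank}(2). Everything strictly above $u$ is above $j$, whence $u^*=u\vee j$. As $j$ is minimal not below $u$, the element $u$ is deep. The dual argument applied to $u$ gives the rest, and shows that a standard element below $u^*$ is below $u$.

(3) If $j$ is a deep label, then $j_*\leq x\leq u$ and $j\leq y\leq u^*$. So $x=y\wedge u$ and $y=x\vee j$, and the claims follow from (2) and its proof.
\end{proof}

A cover as in (3) is called \emph{deep}. Any other cover is \emph{shallow}; its labels and colabels are standard. Note that $x\prec y$ is deep whenever $x$ is a deep meet irreducible or $y$ is a deep join irreducible.

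\begin{defn}
A \emph{splitting} is a pair $(j,u)$ with $j$ deep and join irreducible and $u=\kappa(j)$. It is \emph{active} if $u\neq j_*$, equivalently $j\neq u^*$. In that case we also call $j$ and $u$ active.
\end{defn}

Thus a splitting cuts the interval $[j_*,u^*]$, which has no standard elements, into the ideal $[j_*,u]$ and the filter $[j,u^*]$.

\begin{lm}\label{lm:joinand}
Let $u$ be deep and meet irreducible. Then $u$ has a deep joinand. Every deep joinand $a$ of $u$ has the following properties:
\begin{enumerate}[(1)]
\item $a$ is join prime in $\dn u$;
\item $a$ is below no other joinand of $u$, and below no standard element of $\dn u$;
\item $\rk a<\rk u$ and $a<u\leq\kappa(a)^*$, so that $a$ is active.
\end{enumerate}
\end{lm}

\begin{proof}
If all joinands were standard, there would be finitely many and $u$ would be standard. If $a$ labels $x\prec u$, then $\dn u\setminus\up a=\dn x$ by \ref{lm:deep}(3), which gives (1). This ideal contains the standard elements of $\dn u$. It also contains every other deep joinand, since distinct lower covers are incomparable. This gives (2). Finally, (3) follows from \ref{lm:rank}(1) and \ref{lm:deep}(2).
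\end{proof}

\subsection{The basic lemma}

\begin{lm}[The Basic Lemma]\label{lm:basic}
Let $(j,u)$ be a splitting, and let $y\nleq u$ and $y\ngeq j$. Then $y\wedge u$ lies below a deep joinand of $u$ or below a standard element of $\dn u$. In particular, if $y$ is above a deep joinand $a$ of $u$, then $y\wedge u=a$.
\end{lm}

\begin{proof}
By \ref{lm:deep}(2) we have $y\wedge u^*\leq u$. Apply (WS), writing $u$ as the join of its joinands. The last assertion follows from \ref{lm:joinand}(2).
\end{proof}

Part (1) of the next lemma adapts an observation of Freese and Nation on completely join irreducible elements of free lattices: all but one joinand of each canonical meetand lie below the element. See \cite{FN85} and \cite[Chapter~III]{FJN}.

\begin{lm}\label{lm:structure}
Let $(j,u)$ be an active splitting.
\begin{enumerate}[(1)]
\item No joinand of $u$ is above $j_*$, and exactly one lower cover $u'$ of $u$ is above $j_*$. Hence, for $x\leq u$, we have $x\vee j_*=u$ if and only if $x\nleq u'$.
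\item There is exactly one other lower cover $u''$. If $u''\prec u$ is deep, its label $s$ satisfies $s<j_*$.
\item Exactly one of the following holds.
\begin{enumerate}
\item[(I)] The cover $u'\prec u$ is deep, and $u''$ is its label.
\item[(II)] The cover $u''\prec u$ is deep, with label $s$ say, and $u''=\kappa(s)$ is active. The covers $u'\prec u$ and $(u'')'\prec u''$ are both shallow, or both deep with the same label.
\end{enumerate}
\end{enumerate}
\end{lm}

\begin{proof}
(1) The element $j_*=j\wedge u$ is a proper meet, so it is a deep join irreducible. Put $q=\kappa(j_*)$. We claim that
\[(\dagger)\qquad x\leq u,\quad x\ngeq j_*,\quad x\vee j_*\neq u\quad\Longrightarrow\quad x\leq q.\]
Indeed, otherwise $j\wedge u\leq x\vee (j_*)_*<u$. This violates (WS), because $[j_*,u]$ has no standard element.

Each joinand of $u$ is standard or has smaller rank than $u$. So none lies in $[j_*,u]$, by \ref{lm:rank}(2). As $u\nleq q$, some joinand $b$ is not below $q$, and then $b\vee j_*=u$ by $(\dagger)$.

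Suppose that $x_1\ne x_2$ are lower covers of $u$ above $j_*$. Then $b\leq x_1\vee x_2$ and $b$ is below neither, so $b$ is standard. By \ref{lm:dean}(2), $b$ is below a finite join of standard elements, each below $x_1$ or $x_2$. These satisfy the hypothesis of $(\dagger)$. Hence $b\leq q$, a contradiction.

\smallskip\noindent
(2) and (3). As $u$ is a proper join, it has a lower cover $x\neq u'$, and $x$ is a deep element. If $x\prec u$ is deep with label $s$, then $s\leq j_*$ because $j_*\nleq x$, and $s\neq j_*$ by (1).

Suppose first that some such $x$ is join irreducible. Then $x$ is a proper meet, so it has an upper cover $y\ne u$. We have $y\wedge u=x$, and $y\ngeq j$ because $x\ngeq j_*$. By the Basic Lemma, $x$ is a deep joinand of $u$. Since $x\nleq u'$, it is the label of $u'\prec u$. Every lower cover other than $u'$ is therefore above $x$, hence equal to $x$. This is case (I).

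Otherwise every such $x$ is meet irreducible. Fix one, with $x=\kappa(s)$. Then $s$ is a deep joinand of $u$, so $x$ is active. Let $b$ be a label of $x'\prec x$. By (1) we have $x=b\vee s_*$. Hence $u=b\vee s$, and $b\nleq u'$. If $b$ is standard, then $u'\prec u$ is shallow.

Suppose that $b$ is deep. By the dual of (1), $b$ has a meetand $y$ with $y\wedge\kappa(b)^*=b$. Hence $y\wedge x=b$. Then $y\ngeq s$, since $b\vee s=u$. Thus $y\wedge u=b$, $y\ngeq j$, and $y\nleq u$ because $y\neq b$. A standard element of $\dn u$ lies in $\dn x$, so it is not above $b$. By the Basic Lemma, $b$ is below a deep joinand $a$ of $u$. As $b\nleq u'$, the element $a$ is the label of $u'\prec u$ and $a\leq b$. So $a=b$.

In either case, the label of a third lower cover would be deep and below $b$ or $s$, contrary to \ref{lm:joinand}(2). This is case (II). The two cases exclude each other by \ref{lm:deep}(1).
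\end{proof}

We call $u'\prec u$ the \emph{inner} and $u''\prec u$ the \emph{outer} cover of $u$. Dually, $j$ has exactly two upper covers, an inner one $j'\leq u^*$ and an outer one $j''$, and it falls under one of the dual cases (I$^d$), (II$^d$).

\section{Implementing the strategy}

\subsection{Reduction to deep covers}
Our first aim is to show that inner covers are never shallow.

For $c\in L$, let $A(c)$ be the set of meet irreducible $u\in L$ such that $\dn u^*\setminus\dn u$ has a least element $j$, and $u=c\vee j_*\neq j_*$. By \ref{lm:structure}(1), a deep $u$ lies in $\widetilde{A(c)}$ if and only if it is an active meet irreducible and $c\in\dn u\setminus\dn u'$.

A \emph{ladder on $c$} is a sequence $(u_i)_{i\in I}$ in $L$, with $I=\mathbb N$ or $I=-\mathbb N$, such that $u_i\in A(c)$ and $u_i\prec u_{i+1}$ for almost all $i$. Here ``almost all'' means all but finitely many, and we ignore finitely many terms when convenient. The nonstandard elements of $\widetilde I$ are called \emph{infinite indices}. A first-order statement about the terms holds for almost all $i\in I$ if and only if it holds for all infinite indices. In particular:
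\begin{quote}
$(\ddagger)$ if $(a_i)$ is a monotone sequence in $L$ and $q$ is standard, then the truth values of $q\leq a_i$ and $q\geq a_i$ do not depend on the infinite index $i$.
\end{quote}

\begin{lm}\label{lm:ladder}
Let $(u_i)$ be a ladder on $c$, and put $s_i=\kappa^d(u_{i-1})$. There are standard elements $d$, $m$ and a ladder $(r_i)$ on $d$ such that, with $l_i=\kappa^d(r_i)$, the following hold for every infinite index $i$:
\begin{enumerate}[(a)]
\item $u_i=c\vee s_i$, the only deep joinand of $u_i$ is $s_i$, and $s_i<(s_{i+1})_*$;
\item the inner cover of $s_i$ is deep, with colabel $r_i$ and label $l_i\leq s_{i+1}\wedge u_i$;
\item $s_i\prec r_i$, $s_i=m\wedge r_i$ and $c\nleq r_i$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $i$ be infinite. The inner cover of $u_i$ is shallow, while $u_{i-1}\prec u_i$ is deep. So $u_{i-1}=u_i''$, and (a) follows from Lemma~\ref{lm:structure}.

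Since $s_i<(s_{i+1})_*\leq u_i=\kappa(s_i)^*$, we have $s_i'\leq(s_{i+1})_*$. By $(\ddagger)$, a standard element above $s_i$ is above $s_{i+1}$, and so above $s_i'$. Hence the inner cover of $s_i$ is deep. Let $r_i$ be its colabel; then (b) holds. We have $r_i\wedge u_i=s_i$. It follows that $r_i\nleq u_i$, $r_i\ngeq s_{i+1}$ and $c\nleq r_i$, and therefore $c\nleq r_i^*$.

Write $j=s_{i+1}$. As $r_i^*\wedge u_i\geq s_i'>s_i$, the Basic Lemma for $(j,u_i)$ gives $j\leq r_i^*$. We claim that
\begin{equation}\label{eq:next}
x\leq r_i\ \text{ and }\ x\nleq u_i\quad\Longrightarrow\quad x\vee j\geq r_{i+1}.
\end{equation}
By the dual Basic Lemma, $x\vee j$ is above a deep meetand of $j$ or a standard element of $\up j$. Now $x\vee j\leq r_i^*$. A standard element below $r_i^*$ is below $r_i$, so it is not above $j$. A deep colabel of the outer cover of $j$ is above $u_i^*\geq c$, so it is not below $r_i^*$. Only $r_{i+1}$ remains, and this proves \eqref{eq:next}.

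Taking $x=r_i$ gives $r_{i+1}\leq r_i^*$. Put $N_i=\{y:y\wedge r_i=s_i\}$. Taking $x=y\wedge r_i$ in \eqref{eq:next} gives $N_{i+1}\subseteq N_i$. Note that $N_i$ contains the colabels of the outer cover of $s_i$.

\smallskip\noindent
\emph{Claim.} If the outer cover of $j$ is deep with colabel $m$, then the same is true of the outer cover of $s_i$.

Let $k$ be a label of the inner cover of $m$. Then $k\vee j=m>u_i^*$, so $k\nleq u_i$. If $k\vee s_i\ngeq j$, the Basic Lemma gives $(k\vee s_i)\wedge u_i=s_i$. Then $k\leq r_i\wedge m=s_i$, which is false. Hence $k\vee s_i=m$, and so $k\ngeq s_i$.

By the dual Basic Lemma for $(s_i,u_{i-1})$, the element $m$ is above a deep meetand of $s_i$ or a standard $p\geq s_i$. Such a $p$ would satisfy $j\leq p\leq m$ by $(\ddagger)$, and so would separate $j\prec j''$. Also $m\ngeq r_i$. Thus the outer cover of $s_i$ is deep, with a colabel $m_0\leq m$. As $m\in N_i$ and $s_i''\leq r_i$, we have $m\ngeq s_i''$, whence $m\leq m_0$. This proves the claim.

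\smallskip
We now find a standard $m$ which lies in $N_i$ for almost all $i$. If $I=-\mathbb N$, take any element of $N_{i_0}$ with $i_0$ standard and sufficiently negative. Let $I=\mathbb N$. If the outer cover of $s_i$ were deep for every infinite $i$, then by the claim its colabel would be eventually constant, hence standard, which is absurd. So it is shallow for some infinite $i$. Any colabel $m$ of it will do, since the sets $N_i$ decrease.

For infinite $i$, the element $m$ separates $s_i\prec s_i''$. Hence $s_i$ falls under (I$^d$), that is, $s_i\prec r_i$. This gives (c), and $s_i\prec r_i$ is the inner cover of $r_i$.

Let $d$ be a label of $s_{i+1}\prec r_{i+1}$. It is standard, $d\nleq m$, and $d\leq r_{i+1}\leq r_i^*$. So $d\leq r_i$, and $r_i=d\vee s_i\leq r_{i+1}$. As $s_{i+1}\nleq r_i$, we get $r_{i+1}=r_i^*$. By $(\ddagger)$, one and the same $d$ lies in $\dn r_i\setminus\dn s_i$ for all infinite $i$. Thus $(r_i)$ is a ladder on $d$.
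\end{proof}

\begin{lm}\label{lm:noladder}
There are no ladders.
\end{lm}

\begin{proof}
Keep the notation of Lemma~\ref{lm:ladder}, and let $i$ be infinite. Applying that lemma to $(r_i)$, we find that $l_i<l_{i+1}$, that $r_{i+1}=d\vee l_i$, and that $l_i$ is the only deep joinand of $r_{i+1}$. We also obtain a standard $n$ such that the colabel $\rho_i$ of the inner cover of $l_i$ satisfies $l_i\prec\rho_i$ and $l_i=n\wedge\rho_i$.

\smallskip\noindent
\emph{Step 1: $l_{i+2}\nleq u_{i-1}$.} Suppose otherwise, and put $e=u_i\wedge r_{i+2}$. This is a proper meet, and it is above $s_i$ and $l_{i+1}$. Standard elements of $\dn u_{i+1}$ lie in $\dn u_{i-1}$, so none is above $e$. In particular, $e$ is a deep join irreducible.

Let $x$ be $s_{i+1}$ or $l_{i+2}$. Then $x\nleq e$. Also $x\ngeq e$, because $l_{i+1}\nleq s_{i+1}$ and $s_i\nleq l_{i+2}$. Moreover $x\vee e\leq u_{i+1}\wedge r_{i+3}$, and this element is above neither $u_i$ nor $r_{i+2}$. By (WS), $e\nleq x\vee e_*$, that is, $x\leq\kappa(e)$.

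Thus $e$ is active, and $e<x\vee e\leq\kappa(e)^*$ gives $x\vee e\geq e'$ for both choices of $x$. But $s_{i+1}\vee e\leq r_{i+2}$ and $l_{i+2}\vee e\leq u_i$. So $e'\leq e$, a contradiction.

\smallskip\noindent
\emph{Step 2.} We have $l_i\leq u_i$ and, by Step~1, $l_{i+3}\nleq u_i$. Choose $k\in\{i,i+1,i+2\}$ with $l_k\leq u_i$ and $l_{k+1}\nleq u_i$. As $c\nleq r_{k+1}$, the Basic Lemma for $(l_{k+1},r_{k+1})$ gives $u_i\wedge r_{k+1}=l_k$. Hence $u_i\ngeq l_k'$. So $l_k<u_i\leq\rho_k$, and therefore $u_i=\rho_k$. We conclude that
\begin{equation}\label{eq:interleave}
s_i\leq n\wedge u_i\leq s_{i+3},
\end{equation}
since $n\wedge u_i=l_k=u_i\wedge r_{k+1}$. By \ref{lm:joinand}(3) and its dual,
\[\rk u_i<\rk l_k<\rk r_{k+1}<\rk s_{k+1}<\rk u_{k+1}.\]
So for almost all $i\in I$, one of $u_{i+1},u_{i+2},u_{i+3}$ has larger rank than $u_i$. If $I=-\mathbb N$, this bounds the ranks of all the $u_i$, which is impossible. Hence $I=\mathbb N$.

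\smallskip\noindent
\emph{Step 3.} We return to $\mbf L$, and fix $i_0$ beyond which all the relations above hold. Let $\alpha$ be the meet of $m$, $n$ and all upper bounds in $P$ of the chain $C=\{s_i:i\geq i_0\}$. Put
\[z=\alpha\wedge(c\vee d\vee s_{i_0}).\]
Since $s_{i+1}\leq d\vee l_i\leq d\vee c\vee s_i$, the element $z$ is an upper bound of $C$.

Suppose that it is not the least one, and let $y$ have least rank among the upper bounds not above $z$. Then $y\notin P$, and $y$ is not a meet of two elements of smaller rank. So $y=y_1\vee y_2$, where neither $y_1$ nor $y_2$ is an upper bound of $C$. For large $i$, the element $s_i$ is below neither of them, and $[s_i,y]$ misses $P$. Also $m,n\nleq y$. Apply (WS) to $s_i=m\wedge r_i$ and, using \eqref{eq:interleave}, to $n\wedge u_i$. This gives $r_i\leq y$ and $u_i\leq y$. So $y\geq c\vee d\vee s_{i_0}\geq z$, a contradiction.

Thus $z$ is the join of the strictly increasing chain $C$. But each $s_i$ lies below one of the finitely many lower covers of $z$. So one of these covers bounds $C$, a contradiction.
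\end{proof}

\begin{thm}\label{thm:reduction}
The inner and outer covers of every active element of $\mbf U$ are deep.
\end{thm}

\begin{proof}
Suppose that an active meet irreducible has a shallow inner cover, with label $c$. Then $A(c)$ is infinite.

Let $u$ be any deep element of $\widetilde{A(c)}$. It falls under (II), say with $u''=\kappa(s)$. We have $u=c\vee s$ and $c\leq u''$, and the inner cover of $u''$ has a standard label $b$. From $b\leq c\vee s$ and \ref{lm:dean}(2) we get $b\leq c\vee s_*$. Hence $u''=b\vee s_*=c\vee s_*$, and $u''\in\widetilde{A(c)}$.

So almost every member of $A(c)$ has a lower cover in $A(c)$, and every member has only one upper cover. An infinite set with these properties contains an infinite ascending or descending chain of covers. This contradicts Lemma~\ref{lm:noladder}.

By duality, all inner covers are deep. The outer cover of $u$ is deep in case (II). In case (I) it is the inner cover of the active element $u''$, so it is deep as well.
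\end{proof}

The proof shows that every set $A(c)$ is finite. By transfer we obtain:

\begin{cor}\label{cor:extremal}
Let $X$ be a nonempty definable set of active meet irreducibles whose inner covers have the same label. Then $X$ has a minimal and a maximal element.
\end{cor}

\subsection{The two types of splittings}
Let $v=(j_v,u_v)=(j,u)$ be an active splitting. Write $t=t(u)$ and $s=s(u)$ for the labels of the inner and outer covers of $u$. Write $r=r(j)$ and $m=m(j)$ for the colabels of the inner and outer covers of $j$. By Theorem~\ref{thm:reduction} these four elements are deep and active. Let $Tv$, $Sv$, $Rv$, $Mv$ be the splittings to which they belong. Thus
\[u_v=j_{Tv}\vee j_{Sv},\qquad j_v=u_{Rv}\wedge u_{Mv}.\]
Duality interchanges $T$ with $R$, and $S$ with $M$. We use the following consequences of Lemma~\ref{lm:structure}, and their duals, without comment:
\begin{itemize}
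\item $s<j_*$, while $t$ is incomparable with $j_*$;
\item if $u$ is a meetand of $z$, then $j_*\leq z$ and $t\vee z=u$;
\item in case (I), $t\prec u$ and $r(t)=\kappa(s)$;
\item in case (II), $\kappa(s)\prec u$ and $t(\kappa(s))=t$.
\end{itemize}

\begin{lm}\label{lm:types}
For every active splitting we have $m\leq m(s)$ and $s(m)\leq s$. Exactly one of these inequalities is an equality.
\end{lm}

\begin{proof}
Put $k=t(m)$ and $h=\kappa^d(m)$, so that $h_*\leq j$ and $k\vee j=m$. If $x\leq m$, $x\ngeq j$ and $x\ngeq k$, then $x\vee j\neq m$, since $k$ is join prime in $\dn m$. Hence the dual Basic Lemma gives
\begin{equation}\label{eq:window}
x\leq m,\quad x\ngeq j,\quad x\ngeq k\quad\Longrightarrow\quad x\leq u.
\end{equation}

We first show that $k\nleq r(s)$. Suppose otherwise, and put $l=s(m)$. Then $l\leq j_*\leq t\vee s$. Also $l\nleq r(s)$, because $k\vee l=m\geq u$ and $r(s)\wedge u=s$. As $l$ is join prime in $\dn m$, we get $l<t$.

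Since $r(t)\wedge u=t$, the element $r(t)$ is above neither $j$ nor $m$. It is above $l$, so it is not above $k$. By \eqref{eq:window}, $r(t)\wedge m=t>l$. The Basic Lemma for $(h,m)$ now gives $r(t)\geq h$, whence $t\geq h_*$. In particular $j\neq h_*$. So $j$ falls under (I$^d$), and $t(r)=h$.

Apply the Basic Lemma to $r$ and $y=r(t)$. We have $y\nleq r$, because $t\nleq r$. We have $y\ngeq\kappa^d(r)$, because otherwise $y\geq h\vee s(r)=r\geq j$. Hence $r(t)\wedge r=h$. As $r(h)$ is meet prime in $\up h$, it is above $r(t)$ or $r$. Meeting with $m$ gives $t\leq h_*$ or $j\leq h_*$. Both are false, since $h_*<j$ and $t\nleq j_*$. So $k\nleq r(s)$.

Now \eqref{eq:window} gives $r(s)\wedge m=s$, whence $m\leq m(s)$. Dually, $k\vee s=m$ and $s(m)\leq s$. Suppose that $m<m(s)$. Then $k\ngeq s$ and $k\vee s\neq m(s)$, so $k\leq\kappa(s)$ by the dual Basic Lemma for $Sv$. As $s\leq k\vee s(m)$, we get $s(m)\nleq s_*$, that is, $s(m)=s$.

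Finally, if both equalities held, then $\rk s<\rk m<\rk s$.
\end{proof}

We say that $v$ has \emph{type $\mathrm A$} if $s(m)=s$, and \emph{type $\mathrm B$} if $m(s)=m$. The two types are dual to each other.

\begin{lm}\label{lm:identities}
\begin{enumerate}[(1)]
\item If $v$ has type $\mathrm A$, then it falls under \textup{(I)} and \textup{(II$^d$)}, and
\[SMv=Sv,\qquad RMv=Rv,\qquad RTv=Sv,\qquad MTv=TMv.\]
Moreover, $Tv$ has the same type as $Mv$.
\item If $v$ has type $\mathrm B$, then it falls under \textup{(II)} and \textup{(I$^d$)}, and
\[MSv=Mv,\qquad TSv=Tv,\qquad TRv=Mv,\qquad SRv=RSv.\]
Moreover, $Rv$ has the same type as $Sv$.
\end{enumerate}
\end{lm}

\begin{proof}
By duality it suffices to prove (1). Keep the notation $k$, $h$. The first identity is the definition of type A. Since $s$ is a joinand of $m$, we have $u<m\leq\kappa(s)^*$. So $u$ falls under (I), and $r(t)=\kappa(s)$. This is the third identity.

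If $h_*\neq j$, then $h\wedge u\geq h_*>s$. The Basic Lemma then gives $h\geq j$, and so $j\leq h\wedge m=h_*$, a contradiction. Hence $j=h_*$. This is case (II$^d$), and it gives the second identity.

Put $x=\kappa(s)\wedge\kappa(k)$. If $m$ falls under (I), then $r(k)=\kappa(s)$ and $x=k_*$. If $m$ falls under (II), then $\kappa(s)\prec m$ and $x=\kappa(s)'$. In both cases $x\leq m$. So $x\leq u\wedge\kappa(s)=t$ by \eqref{eq:window}. Conversely, $t$ is below $m$ and is above neither $s$ nor $k$, so $t\leq x$.

Thus $t=r(t)\wedge\kappa(k)$, and $\kappa(k)\leq m(t)$. As $k\leq r(t)$ and $k\nleq t$, we have $k\nleq m(t)$. Hence $m(t)=\kappa(k)$, which is the fourth identity.

What we have proved, with its dual, shows that each of the cases (I), (II), (I$^d$), (II$^d$) determines the type. If $Mv$ has type A, then $t=k_*$ and $t$ falls under (II$^d$). If $Mv$ has type B, then $t\prec\kappa(s)=r(t)$ and $t$ falls under (I$^d$).
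\end{proof}

\subsection{The final contradiction}\label{sub:end}
We now look at a place where the type changes. The inequalities obtained there will conflict with their duals.

\begin{lm}\label{lm:corner}
If $v$ has type $\mathrm A$ and $Mv$ has type $\mathrm B$, then
\[j_{STv}\leq j_{RSv}\qquad\text{and}\qquad u_{MRSv}\leq u_{MTv}.\]
\end{lm}

\begin{proof}
Put $w=Sv$ and $y=Tv$, so that $j_w=s$ and $j_y=t$. By Lemma~\ref{lm:identities}, $y$ has type B and $Ry=w$. We must prove that $j_{Sy}\leq j_{Rw}$ and $u_{MRw}\leq u_{My}$.

Let $Z$ be the set of active splittings $z$ with
\[Rz=w,\qquad s_*<j_z\leq t,\qquad Sz=Sy,\qquad u_{Mz}\leq u_{My}.\]
It contains $y$. By the dual of Corollary~\ref{cor:extremal}, we may choose $z\in Z$ with $j_z$ minimal. Put $x=(j_z)_*$. Then $x=u_w\wedge u_z$ and $x\geq s_*$. The inner cover $j_z\vee s$ of $j_z$ is below $u_z^*$, and $s\ngeq j_z$, so $s\leq u_z$.

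\smallskip\noindent
\underline{Case 1}: $x>s_*$. Put $a=x\vee s$, so that $a\leq u_z$ and $a\wedge u_w=x$. Then $x\prec a$ with label $s$. Also $a$ is a proper join, so it is a deep meet irreducible.

Suppose that $a\neq u_z$. Neither $u_w$ nor $u_z$ is below $a$. No standard element lies in $[x,a]$, since it would be above $j_z$. By (WS), $x$ is below a deep joinand of $a$, and so it is equal to one. Thus $x=j_{z_1}$ for an active splitting $z_1$, and the inner cover of $x$ is $a$. The outer cover is $j_z$. Hence $Rz_1=w$, $Mz_1=z$, and $z_1$ has type A. It follows that $Sz_1=Sz$ and $u_{Mz_1}=u_z<u_{Mz}$. So $z_1\in Z$, contradicting minimality.

Therefore $a=u_z$, which means that $Tz=w$.

Suppose that $z=y$. Then $u_y=s\vee j_{Sy}\leq u$. The element $j=j_v$ is above $s$, not below $u_y$, and not above $t$. The Basic Lemma for $y$ gives $j\wedge u_y=s$. But $s<j_*\leq u'\leq u_y$, a contradiction.

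So $j_z<t<u_w$. Hence $z$ does not fall under (I$^d$), and it has type A. Therefore $Rw=RTz=Sz=Sy$. As $MSy=My$, both inequalities are equalities.

\smallskip\noindent
\underline{Case 2}: $x=s_*$. Write $Rw=(l,\rho)$. Then $l_*\leq s$ and $\rho\wedge u_w=s_*$, so $j_z\nleq\rho$.

If $l_*\leq s_*$, then $j_z\geq l$ by \ref{lm:deep}(2). As $l\nleq s_*$, this gives $j_z=l$. So $Rw=z$, and both inequalities follow from $z\in Z$.

Otherwise $l_*=s$. Then $j_{Sy}=j_{Sz}<x<l$, which is the first inequality. Put $z_1=SRw$. Then $j_{z_1}\leq s_*<j_z$. Also $j_z\ngeq l$, because $j_z\ngeq s$. The Basic Lemma for $(l,\rho)$ gives $j_{z_1}=j_z\wedge\rho=s_*$. The upper cover $s$ of $s_*$ is below $\rho$, so it is the inner one. Hence $j_z$ is the outer one, and $Mz_1=z$. By Lemma~\ref{lm:types},
\[u_{MRw}\leq u_{MSRw}=u_z<u_{Mz}\leq u_{My}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
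Clearly (1) implies (2). Suppose that $\mbf L$ is infinite and satisfies (2). Then $\mbf U$ has a deep element, and so an active splitting by Lemma~\ref{lm:joinand}. By duality we may assume that some splitting $v_0$ has type A.

Among the splittings $v$ of type A with $Rv=Rv_0$, choose one with $j_v$ maximal, using the dual of Corollary~\ref{cor:extremal}. Put $w=Mv$ and $z=Tw$. Since $Rw=Rv$ and $j_v\prec j_w$, the splitting $w$ has type B. By Lemma~\ref{lm:identities} we have $SRw=RSw=RSv$ and $MTv=z$. Hence Lemmas~\ref{lm:types} and~\ref{lm:corner} give
\begin{equation}\label{eq:low}
u_{MRw}\leq u_{MSRw}=u_{MRSv}\leq u_z.
\end{equation}

Next, among the splittings $x$ of type B with $Tx=z$ and $MRx=MRw$, choose one with $u_x$ minimal. Suppose that $Sx$ has type B. Then so does $Rx$, and we get $TSx=z$, $MRSx=MSRx=MRx$ and $u_{Sx}\prec u_x$. This contradicts the choice of $x$.

So $Sx$ has type A, and
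\[TMx=TMSx=MTSx=Mz.\]
The dual of the first inequality of Lemma~\ref{lm:corner} applies to $x$, and gives
\[u_{MRw}=u_{MRx}\geq u_{TMx}=u_{Mz}>u_z.\]
This contradicts \eqref{eq:low}.
\end{proof}

\subsection{Examples}
The first example shows a typical witness. The second shows the role of the hypothesis on $\mbf L$.

\smallskip
{\bf \#1.} In the free lattice on $a,b,c$, the element $w=a\wedge(b\vee c)$ is join irreducible and has no lower cover. This is well known (see \cite{FJN}), and it can be read off from Lemma~\ref{lm:rank}. Suppose that $w_*$ exists. It is above $a\wedge b$ and $a\wedge c$, so every generator above it is above $w$. Hence $\kappa(w)$ exists. Whitman's condition gives $w\nleq w_*\vee b$ and $w\nleq w_*\vee c$. So $w\leq b\vee c\leq\kappa(w)$, which is absurd.

\smallskip
{\bf \#2.} The lattice of subspaces of $\mathbb Q^3$ is generated by four one-dimensional subspaces in general position. It is infinite, and it satisfies \ref{main}(2) because it has finite height. Thus ``finitely presented'' cannot be weakened to ``finitely generated'' in Theorem~\ref{main}.

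\section{Deciding and defining finiteness}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
The word problem of $\mbf L$ is solvable \cite{Dean}. Let $z\ne0$, and choose $Q\ni z$ as in \ref{lm:dean}(2). Then $z$ is a proper join if and only if $z=\bigvee\{q\in Q:q<z\}$. So join irreducibility is decidable, and dually. By \cite{Fr89}, it is decidable whether a given element of a finitely presented lattice has a lower cover, and whether it has an upper cover.

For $n=0,1,2,\dots$, list the elements of rank at most $n$. Stop if the list is closed under join and meet, or if it contains an element violating \ref{main}(2). By Theorem~\ref{main}, one of the two eventually happens.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fo}]
Condition \ref{main}(2) is a first-order sentence, and it has the required property by Theorem~\ref{main}. A finitely generated projective lattice is a retract of a finitely generated free lattice, so it is finitely presented.
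\end{proof}

\end{document}
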